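\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\bar{\mathcal L}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\z}{\mathfrak z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\pr}{\overline{\mathrm{pr}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\texp}{\widetilde{\exp}}

\begin{document}

\title[Ramification via logarithmic derivatives]
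{Ramification filtration via logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K=k((t))$, where $k$ is a finite field of characteristic $p$.
Nilpotent Artin--Schreier theory attaches to an equation
$\sigma f=e\circ f$ an identification of the largest Galois group over
$\K$ of exponent $p$ and class $<p$ with a Lie algebra $\cL$.
Abrashkin described the ramification ideals $\cL^{(v)}$ through a
deformation of $e$, and also by explicit generators. We give short
proofs of both descriptions. They rest on one fact: $\cL^{(v)}$
vanishes in a finite quotient of $\cL$ exactly when the logarithmic
derivative of $f$ has there a pole of order less than $v$. This fact is
proved by reducing the Taylor series of $f$ modulo the maximal ideal.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\K=k((t))$, where $k$ is a finite field of characteristic $p$. Let
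$\G$ be the absolute Galois group of $\K$ and
$\G_{<p}=\G/\G^pC_p(\G)$. This quotient is the Campbell--Hausdorff
group $G(\cL)$ of a profinite Lie $\F_p$-algebra $\cL$. Abrashkin's
nilpotent Artin--Schreier theory makes the identification explicit: one
chooses $e\in\cL_\K$, solves $\sigma f=e\circ f$, and sends
$\tau\in\G$ to $(-f)\circ\tau f$. The ramification subgroups in the
upper numbering then become ideals $\cL^{(v)}$. For a given $v_0>0$,
Abrashkin found two descriptions of $\cL^{(v_0)}$:
\medskip

a) it is generated by explicit elements $\cF^0_{\alpha,-N}$ with
$\alpha\geqslant v_0$ and $N$ large, \cite{Ab1};
\medskip

b) it is the preimage of an ideal $\bL[v_0]$ in a finite quotient $\bL$
of $\cL$, where $\bL[v_0]$ comes from an action of the group scheme
$\alpha_p$ on an auxiliary Lie algebra $\bL^\dag$. This is the main
theorem of \cite{Ab4}.
\medskip

Both proofs compare $\K$ with a ramified extension of large degree. In
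\cite{Ab4} this comparison is followed by an induction on the nilpotent
class which analyses the $\alpha_p$-action, and a) is then obtained by
solving a recurrence in the enveloping algebra. For groups of exponent
$p^M$ cf.\ \cite{Ab2,Ab3}. The sequel \cite{Ab6} extends b) to these
groups and simplifies the argument, keeping the same scheme. Imai
\cite{Im2} applied the auxiliary extension to unitriangular groups.

Here we prove a) and b), under the hypotheses of \cite{Ab4}, by a
different method. Let $\theta$ be the logarithmic derivative of $f$
with respect to $t\,d/dt$. The steps are as follows.
\medskip

1) The largest ramification number of a finite Galois extension is the
growth rate of the coefficients in the Taylor expansions
$t\mapsto t(1+z)$ of its elements (Sect.\,\ref{S1.3}).
\medskip

2) The series $Y=(-f)\circ f(t(1+z))$ satisfies $\sigma Y=H\circ Y$.
After rescaling $z$, the reduction of $H$ is a non-zero polynomial of
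degree $<p$. So the reduction of $Y$ is not a polynomial, and its
derivative is not zero. These two facts show that the largest
ramification number is the pole order of $\theta$
(Sect.\,\ref{S2.2}--\ref{S2.3}).
\medskip

3) To first order, the deformation in b) is the Artin--Schreier class
of $t^b\theta^q$, for certain integers $b$ and $q$. This gives b)
(Sect.\,\ref{S3}).
\medskip

4) The elements $\cF^0_{\alpha,-N}$ are the coefficients of an
approximation to $\theta$. This gives a) (Sect.\,\ref{S4}).
\medskip

Neither the auxiliary extension nor the recurrence is needed, and the
$\alpha_p$-action is used only modulo the square of its parameter. We
assume the Lazard correspondence, the identification
$\G_{<p}\simeq G(\cL)$, and classical ramification theory. From
\cite{Ab4} we take only the construction of the objects which occur in
the statement of b). Sect.\,\ref{S3.5} shows that the one relation we
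use from that construction can also be solved directly. Groups of
exponent $p^M$, $M>1$, are not treated.

Several ingredients have earlier sources. That the $\cF^0_{\alpha,-N}$
are the coefficients of a connection form is Abrashkin's observation
\cite{Ab5}; there it is combined with the results of
\cite{Ab1,Ab2,Ab3}, and is not used to prove them. This is the closest
work to ours. The weights, the commutator count in
Proposition~\ref{P2.3} and the arithmetic of exponents in
Lemma~\ref{L3.3} come from \cite{Ab4}. Step 1) is a form of the
description of ramification by splitting over discs, cf.\ Deligne
\cite{De} and Abbes--Saito \cite{AS}; Taylor series play a similar role
for $p$-adic differential modules \cite{Xi}. Imai \cite{Im1} used
derivatives to compute the jumps for a family of groups of maximal
class.
\medskip

{\bf Notation.} $C_s$ denotes the $s$-th term of the closed lower
central series, $\z(L)$ the centre of $L$, and
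$L_R=L\hat\otimes_{\F_p}R$. Commutators $[x_1,\dots,x_s]$ are
left-normed. The $p$-th power map $\sigma$ of $R$ acts on $L_R$ through
$R$, and so do derivations and homomorphisms of $R$. For $x$ in the
algebraic closure $\K_{alg}$, $\deg x$ is the pole order of $x$, that
is, minus its valuation; thus $\deg t=-1$ and $\deg0=-\infty$. If $L$
is finite and $x\in L_{\K_{alg}}$, then $\deg x$ is the largest degree
of the coordinates of $x$ in an $\F_p$-basis of $L$. For a finite
Galois extension $E/\K$, $u(E)$ is its largest upper ramification
number, with $u(E)=0$ if $E/\K$ is tame or unramified.

\section{Preliminaries}\label{S1}

\subsection{Lie algebra $\cL$ and admissible elements}\label{S1.1}

Let $|k|=p^{N_0}$. Write $\Z^+(p)$ for the set of positive integers
prime to $p$, and put $\Z^0(p)=\Z^+(p)\cup\{0\}$. The algebra $\cL_k$
is the free profinite Lie $k$-algebra of class $<p$ on the generators
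$D_0$ and $D_{an}$, where $a\in\Z^+(p)$ and $n\in\Z/N_0$. Here
$\sigma D_0=D_0$, $\sigma D_{an}=D_{a,n+1}$, and $\cL$ is the algebra
of $\sigma$-invariants. Put $D_{0n}=\sigma^n(\alpha_0)D_0$, where
$\alpha_0\in k$ is a fixed element of trace $1$.

The Campbell--Hausdorff law $\circ$ turns a Lie $\F_p$-algebra $L$ of
class $<p$ into a group $G(L)$, whose normal subgroups are the ideals
of $L$, \cite{La}. Nilpotent Artin--Schreier theory \cite{Ab1,Ab2} says
the following. {\it If $e\in\cL_\K$ is congruent to
$\sum_{a\in\Z^0(p)}t^{-a}D_{a0}$ modulo $C_2(\cL)_\K$, then there is
$f\in\cL_{\K_{sep}}$ with $\sigma f=e\circ f$, and
$\tau\mapsto(-f)\circ\tau f$ induces an isomorphism
$\G_{<p}\simeq G(\cL)$.} We fix such $f$. For $v>0$, the image of
$\G^{(v)}$ is a closed ideal $\cL^{(v)}$.

By a finite quotient $L$ of $\cL$ we mean a quotient by an open ideal.
The images of $e$, $f$, $D_{an}$ keep their names. The coordinates of
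$f\in L_{\K_{sep}}$ generate a Galois extension of $\K$, and we write
$u(L)$ for its largest ramification number. Thus $\cL^{(v)}$ vanishes
in $L$ iff $u(L)<v$.

Fix $v_0>0$. Put $\wt D_{an}=s$ if $(s-1)v_0\leqslant a<sv_0$, and
define the weight of a commutator of generators as the sum of their
weights. Let $\cL(s)$ be the closed ideal such that $\cL(s)_k$ is
spanned by the commutators of weight $\geqslant s$. Let
$\pr:\cL\to\bL=\cL/\cL(p)$ be the projection. The algebra $\bL$ is
finite.

\begin{definition}
An element $e\in\cL_\K$ is {\it $v_0$-admissible} if
$e-\sum_at^{-a}D_{a0}$ is a convergent $k$-linear combination of terms
$t^{-j}l$, where $l$ is a commutator of at least two generators and
$j<v_0\wt l$.
\end{definition}

These are the conditions (1.1) and (1.3) of \cite{Ab4}.

\subsection{Logarithmic derivative}\label{S1.2}

Let $L$ have class $<p$ and let $R$ be a commutative $\F_p$-algebra.
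For $x,g\in L_R$ put
$$x^g=\sum_{j=0}^{p-2}\frac{[x,g,\dots,g]}{j!},\qquad
\lambda_g(x)=\sum_{j=0}^{p-2}\frac{[x,g,\dots,g]}{(j+1)!},$$
with $j$ copies of $g$ in the $j$-th term. The map $\lambda_g$ is
unipotent, hence bijective. For a variable $U$ we have the usual
identities
\begin{equation}\label{E1.1}
x^g=(-g)\circ x\circ g,\qquad
g+Ux\equiv g\circ(U\lambda_g(x))\pmod{U^2}.
\end{equation}
They hold in free Lie algebras of class $<p$ over $\Z_{(p)}$, and
therefore in $L_R$.

For a derivation $\partial$ of $R$, the logarithmic derivative of $g$
is $\ell(g)=\lambda_g(\partial g)$. Applying the ring homomorphism
$1+U\partial:R\to R[U]/U^2$ to $g\circ h$ gives
$\ell(g\circ h)=\ell(g)^h+\ell(h)$.

From now on $\partial=t\,d/dt$, extended to $\K_{sep}$. If
$\sigma f=e\circ f$, then $\ell(e\circ f)=0$ because
$\partial\sigma=0$. Hence the element $\theta:=\ell(f)$ satisfies
\begin{equation}\label{E1.2}
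\theta=-\ell(e)^f.
\end{equation}

\subsection{Taylor expansions}\label{S1.3}

By Hensel's lemma the substitution $t\mapsto t(1+z)$ extends uniquely
to a ring homomorphism
$$T:\K_{sep}\to\K_{sep}[[z]],\qquad
Tx=\sum_{n\geqslant0}x_nz^n,\qquad x_0=x.$$
We have $x_1=\partial x$ and $(1+z)\frac{d}{dz}T=T\partial$, since
these identities between derivations hold on $\K$.

\begin{Lem}\label{L1.1}
Let $E/\K$ be a finite Galois extension and $u=u(E)$.

{\rm a)} For all $x\in E$ and $n\geqslant0$, we have
$\deg x_n\leqslant\deg x+nu$.

{\rm b)} If $\rho\geqslant0$ and $E/\K$ is generated by elements $x$
with $\deg x_n\leqslant n\rho+O(1)$, then $u\leqslant\rho$.
\end{Lem}

\begin{proof}
If $E/\K$ is unramified, both claims are clear. Otherwise let $I\ne1$
be the inertia group, $E=k'((\pi))$, $O=k'[[\pi]]$, and $t=\phi(\pi)$
with $\phi\in k'[[X]]$. Weierstrass preparation gives
$\phi(X)-t=\varepsilon(X)\prod_{\tau\in I}(X-\tau\pi)$ with
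$\varepsilon\in O[[X]]^\times$. Put $y_\tau=\tau\pi/\pi-1\in O$. The
substitution $\pi\mapsto\pi(1+y)$ maps each $x\in E$ into $xO[[y]]$. It
maps $t$ to $t(1+z)$, where
$$z=t^{-1}\pi^{|I|}\varepsilon(\pi+\pi y)\prod_{\tau\in I}(y-y_\tau).$$
This series has a simple zero at $y=0$. So $E[[y]]=E[[z]]$, and by
uniqueness the substitution is $T|_E$.

Let $\kappa$ be one of the $y_\tau$, $\tau\ne1$, of largest valuation,
and put $c=\kappa\prod_{\tau\ne1}y_\tau$. The Herbrand function is
$$\varphi(x)=|I|^{-1}\sum_{\tau\in I}\min\{v_E(y_\tau),x\},$$
cf.\ \cite[IV, \S3, Lemma~3]{Se}, and the last lower jump is
$v_E(\kappa)$. Therefore $\deg c=-u$. In the variables $W=y/\kappa$ and
$Z=z/c$ we get
\begin{equation}\label{E1.3}
Z=\varepsilon_1W\prod_{\tau\ne1}(1-\kappa W/y_\tau),
\end{equation}
where $\varepsilon_1\in O[[W]]$ is a non-zero constant modulo $\pi$.
Hence $O[[W]]=O[[Z]]$ and $Tx\in xO[[Z]]$. This is a).

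The elements with $\deg x_n\leqslant n\rho+O(1)$ form a $\K$-algebra,
so in b) $\pi$ is one of them. If $\rho<u$, the coefficients of
$W=(T\pi-\pi)/\kappa\pi\in O[[Z]]$ tend to zero. Then $W$ is a
polynomial in $Z$ modulo $\pi$. But by \eqref{E1.3}, $Z$ is a
polynomial in $W$ of degree $\geqslant2$ modulo $\pi$. This is
impossible.
\end{proof}

\begin{Cor}\label{C1.2}
Suppose $g\in E$, $d:=\deg g_1>u(E)$ and $\deg g_n<nd$ for all
$n\geqslant2$. Then $g\notin(\sigma-1)E$.
\end{Cor}

\begin{proof}
If $y^p-y=g$, then $y_1=-g_1$ and $y_{pn}=y_n^p-g_{pn}$. Hence
$\deg y_{p^j}=p^jd$ for all $j$, and $y\notin E$ by Lemma~\ref{L1.1}a).
\end{proof}

\section{The pole order of $\theta$}\label{S2}

\subsection{Lie algebras $\cN_w$}\label{S2.1}

In Sect.\,\ref{S2.1}--\ref{S2.2}, $L$ is any finite Lie $\F_p$-algebra
with a filtration $L=L(1)\supset\dots\supset L(p)=0$ such that
$[L(i),L(j)]\subset L(i+j)$. We take $e\in L_\K$ and $f\in L_{\K_{sep}}$
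with $\sigma f=e\circ f$, and define $\theta$ and $u(L)$ as above. For
$w>0$ put
$$\cN_w=\sum_{1\leqslant s<p}L(s)\otimes\{x\in\K_{alg}\mid\deg x<sw\}.$$
This is a Lie algebra, so it is closed under $\circ$. Its elements have
degree $<(p-1)w$, and $\sigma^{-1}\cN_w=\cN_{w/p}\subset\cN_w$.

\begin{Lem}\label{L2.1}
If $e\in\cN_w$, then $\sigma f\in\cN_w$ and $f\in\cN_w$.
\end{Lem}

\begin{proof}
For every $N\geqslant0$ we have
\begin{equation}\label{E2.1}
f=\sigma^{-1}e\circ\dots\circ\sigma^{-N}e\circ\sigma^{-N}f .
\end{equation}
For large $N$ all the factors lie in $\cN_{w/p}$.
\end{proof}

\subsection{The basic equality}\label{S2.2}

\begin{Prop}\label{P2.2}
Suppose $e\in\cN_w$. If one of the numbers $u(L)$ and $\deg\theta$
exceeds $(p-1)w/p$, then they are equal.
\end{Prop}

\begin{proof}
Consider the series without constant term
$$Y=(-f)\circ Tf=\sum Y_nz^n,\qquad H=((-e)\circ Te)^f=\sum H_nz^n.$$
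Then $Y_1=\theta$, and $\sigma f=e\circ f$ gives $\sigma Y=H\circ Y$.
The coefficients of $Te$ lie in $\cN_w$, and so does $f$. Hence
$\deg H_n<(p-1)w$ for all $n$. Put
$$\rho=\max\Bigl\{\frac{(p-1)w}{p},\ \frac{\deg H_1}{1},\ \dots,\
\frac{\deg H_{p-1}}{p-1}\Bigr\}.$$
Then $\deg H_n\leqslant n\rho$ for all $n$, and the inequality is
strict for $n\geqslant p$. The series whose $n$-th coefficient has
degree $\leqslant n\rho$ for all $n$ form a $z$-adically closed ring.
Since $Y=(-H)\circ(-\sigma H)\circ(-\sigma^2H)\circ\cdots$, we get
$\deg Y_n\leqslant n\rho$. So $\deg\theta\leqslant\rho$, and
Lemma~\ref{L1.1}b) applied to $Tf=f\circ Y$ gives $u(L)\leqslant\rho$.

The hypothesis now forces $\rho>(p-1)w/p$. Thus $\deg H_n=n\rho$ for
some $n<p$. Choose $c\in\K_{alg}$ with $\deg c=-\rho$, substitute
$z=cZ$, and reduce the coefficients modulo the maximal ideal. We obtain
$\bar Y,\bar H\in L\otimes Z\bar k[[Z]]$ such that
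$$\sigma\bar Y=\bar H\circ\bar Y,\qquad
\bar H\text{ is a non-zero polynomial of degree }<p .$$

Suppose $u(L)<\rho$. By Lemma~\ref{L1.1}a),
$\deg Y_n\leqslant nu(L)+O(1)$, so $\bar Y$ is a polynomial. It is not
zero, because $\bar H\ne0$. Take the largest $s$ such that its
coefficients lie in $L(s)_{\bar k}$. Modulo $L(s+1)$ we have
$\bar H\equiv\sigma\bar Y-\bar Y$, and the right-hand side has degree
$\geqslant p$. This is a contradiction, so $u(L)=\rho$.

Suppose $\deg\theta<\rho$. Take the logarithmic derivative of
$Y=(-f)\circ Tf$ with respect to $Z$:
$$\lambda_Y(dY/dZ)=c\,(1+cZ)^{-1}\,T\theta .$$
By Lemma~\ref{L1.1}a) the right-hand side reduces to zero. Hence
$d\bar Y/dZ=0$ and $\bar Y\equiv0\pmod{Z^p}$. Then
$\bar H\equiv0\pmod{Z^p}$, again a contradiction. So $\deg\theta=\rho$.
\end{proof}

\subsection{The criterion}\label{S2.3}

We return to $\cL$, with a $v_0$-admissible element $e$. In a finite
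quotient $L$, let $L(s)$ be the image of $\cL(s)$. Clearly
$L(s)\supset C_s(L)$.

\begin{Prop}\label{P2.3}
If $u(L)<v_0$ or $\deg\theta<v_0$, then $L(s)=C_s(L)$ for all
$s\leqslant p$. In particular, $L(p)=0$.
\end{Prop}

\begin{proof}
Assume the equalities for indices $\leqslant s$, where
$1\leqslant s<p$. The hypothesis passes to quotients, so we may suppose
$C_{s+1}(L)=0$ and must show $L(s+1)=0$. We form the algebras $\cN_w$
with the lower central series of $L$.

A generator of weight $j$ lies in $C_{\min\{j,s\}}(L)_k$. Therefore the
generators of weight $>s$ are central, and all other commutators of
weight $>s$ vanish. So $e=e'+e''$, where $e'\in\cN_{v_0}$ and
$e''=\sum_{a\geqslant sv_0}t^{-a}D_{a0}$ is central. It suffices to
prove that $e''=0$.

Suppose $e''\ne0$ and let $a=\deg e''$. Then $a\geqslant sv_0$ and
$p\nmid a$. By \eqref{E1.2}, $\theta=-\partial e''-\ell(e')^f$.
Lemma~\ref{L2.1} for $L/\z(L)$ shows that $f\in\cN_{v_0}$ modulo the
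centre. Hence $\ell(e')^f$ lies in $\cN_{v_0}$ and has degree $<sv_0$.
Thus $\deg\theta=a$. Proposition~\ref{P2.2} with $w$ slightly larger
than $a$ gives $u(L)=\deg\theta=a\geqslant v_0$, contrary to the
hypothesis.
\end{proof}

\begin{Thm}\label{T2.4}
Let $e$ be $v_0$-admissible. Then $\cL(p)\subset\cL^{(v_0)}$, and
$\cL^{(v_0)}$ vanishes in a finite quotient $L$ iff $\deg\theta<v_0$ in
$L$.
\end{Thm}

\begin{proof}
If one of $u(L)$, $\deg\theta$ is less than $v_0$, then $L(p)=0$ and
$e\in\cN_{v_0}$. If the other were $\geqslant v_0$, they would be equal
by Proposition~\ref{P2.2}. The inclusion follows because the closed
ideal $\cL^{(v_0)}$ is an intersection of open ideals.
\end{proof}

In particular, $\cL/\cL^{(v_0)}$ is finite. Put
$$v^\flat=u(\cL/\cL^{(v_0)})<v_0 .$$
This is the last jump of the ramification filtration of $\G_{<p}$ below
$v_0$, so it does not depend on $e$. For any finite quotient,
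$u(L)<v_0$ implies $u(L)\leqslant v^\flat$.

We shall use the criterion in the following form.

\begin{Cor}\label{C2.5}
Let $\cI\subset\cL$ be a closed ideal. Consider the finite quotients
$L$ in which $\cI$ is central and $u(L/\z(L))\leqslant v^\flat$.
Suppose that for each of them, $\cI$ vanishes in $L$ iff
$\deg\theta<v_0$. Then $\cI=\cL^{(v_0)}$.
\end{Cor}

\begin{proof}
We show by induction on $\dim L$ that $\cI$ and $\cL^{(v_0)}$ vanish in
the same finite quotients. If one of them vanishes in $L\ne0$, then
both vanish in $L/\z(L)$ by induction. Now the hypothesis and
Theorem~\ref{T2.4} apply to $L$.
\end{proof}

\subsection{Elements $\omega[N]$}\label{S2.4}

Dropping the last factor of \eqref{E2.1} in \eqref{E1.2}, we get
approximations to $\theta$ which involve only $e$:
\begin{equation}\label{E2.2}
\omega[N]:=-\ell(e)^{\sigma^{-1}e\circ\dots\circ\sigma^{-N}e},\qquad
\theta=\omega[N]^{\sigma^{-N}f}.
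\end{equation}
In a finite quotient $\deg\sigma^{-N}f=p^{-N}\deg f$. So if
$\theta\ne0$, then $\deg\omega[N]\to\deg\theta$ as $N\to\infty$.

\section{Application to deformations}\label{S3}

In this section $e$ is $v_0$-admissible and $\bar e$ is its image in
$\bL_\K$. The algebras $\cN_w$ are formed with the weight filtration of
$\bL$ or of its quotients.

\subsection{The ideal $\bL[v_0]$ and the main theorem}\label{S3.1}

We recall the setting of \cite[Sect.\,2]{Ab4}, as far as it is needed.
Let $\sA[j]$ be the set of sums $a_1+a_2p^{-n_2}+\dots+a_jp^{-n_j}$
with integers $0\leqslant a_i<(p-1)v_0$ and $n_i\geqslant0$. Put
$\sA=\sA[(p-1)(p-2)+1]\supset\sA[p-1]$. Let $\sB$ be the set of sums
$1+p^{-m_2}+\dots+p^{-m_j}$ with $j<p$ and integers $m_i\geqslant0$.

The parameters are a power $q=p^{N^*}$ of $|k|$ and $b\in\Z^+(p)$. Put
$r=b/q$, $r^*=b/(q-1)$ and $x^{(q)}=\sigma^{N^*}x$. The following is
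assumed.
\medskip

{\bf P1)} There is $\delta_0>0$ such that $v_0-\delta_0<r<r^*<v_0$, and
no number $\alpha/s$ with $\alpha\in\sA$, $1\leqslant s<p$ lies in
$(v_0-\delta_0,v_0)$.

{\bf P2)} $q\,|\alpha-r^*\beta|\geqslant2(p-1)r^*$ for all
$\alpha\in\sA$ and $\beta\in\sB$.
\medskip

Let $\mathfrak A$ be the set of integers
$$\iota=p^m(q\alpha-b\beta),\qquad|\iota|\leqslant(p-1)b,$$
where $m\geqslant0$, $\alpha\in\sA$, $\beta\in\sB\cup\{0\}$ and
$p^m\alpha,\,p^m\beta\in\Z$. (The set $\mathfrak A^0$ of \cite{Ab4} is
the subset where all $n_i,m_i\leqslant m$.) Let $S^*$ consist of the
positive $\iota\in\mathfrak A$ which have such a presentation with
$\beta\ne0$ and $\gcd(p^m\alpha,p^m\beta,p)=1$. The construction of
\cite{Ab4} consists of the following data.
\medskip

{\bf D1)} A finite Lie algebra $\bL^\dag$ and an epimorphism
$\cV:\bL^\dag\to\bL$. The algebra $\bL^\dag_k$ is generated by the
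$\sigma$-conjugates of elements $D^\dag_\iota$, $\iota\in S_0\cup S$,
where $S_0\subset q\Z$ and $S\subset S^*$. Those with $\iota\in S_0$
generate $\bL^\dag[0]_k$, where $\bL^\dag[0]$ is a subalgebra
complementary to $\Ker\cV$.
\medskip

{\bf D2)} A Lie algebra $\bar\cN^\dag\subset\bL^\dag_\K$ with
$\cV\bar\cN^\dag\subset\cN_b$, and an element
$\bar e^{sp}\in\bar\cN^\dag$ such that
$$\bar e^{sp}\equiv\sum_{\iota\in S_0\cup S}t^{-\iota}D^\dag_\iota
\pmod{C_2(\bL^\dag)_\K},\qquad\cV\bar e^{sp}=\bar e^{(q)}.$$
The last equality is the compatibility condition (2.5) of \cite{Ab4}.
Modulo the ideal $t^{(p-1)b}\bar\cN^\dag$, the element $\bar e^{sp}$ is
a sum of terms $t^{-\iota}l_\iota$ with $\iota\in\mathfrak A$ and
$l_\iota\in\bL^\dag_k$.
\medskip

{\bf D3)} An action of $\alpha_p=\operatorname{Spec}\F_p[U]/U^p$. On
these terms it is
$\Omega_U(t^{-\iota}l)=t^{-\iota}\,\texp(Up^m\alpha\,t^b)\,l$, where
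$\texp X=\sum_{j<p}X^j/j!$. On $\bL^\dag$ it is
$A^\dag_U=\texp(UB^\dag)$, where $B^\dag$ is a nilpotent derivation
which kills $\bL^\dag[0]$. The relation defining $A_U^\dag$ is
\begin{equation}\label{E3.1}
\Omega_U\bar e^{sp}\equiv(\sigma c_U)\circ(A^\dag_U\bar e^{sp})
\circ(-c_U)\pmod{t^{(p-1)b}\bar\cN^\dag[U]},
\end{equation}
where $c_U\in U\bar\cN^\dag[U]$ and $\sigma$ fixes $U$.

\begin{definition}
$\bL[v_0]$ is the ideal of $\bL$ generated by $\cV B^\dag(\bL^\dag)$.
\end{definition}

It is also generated by all $\cV A^\dag_\gamma(\Ker\cV)$,
$\gamma\in\F_p$, which is the other definition in \cite{Ab4}. Indeed,
for $\gamma\ne0$ the operator $A^\dag_\gamma-1$ kills $\bL^\dag[0]$ and
has the same image as $B^\dag$.

\begin{Thm}[Abrashkin {\cite[Theorem 3.1]{Ab4}}]\label{T3.1}
$\cL^{(v_0)}=\pr^{-1}\bL[v_0]$.
\end{Thm}

Equivalently, $\cL^{(v_0)}$ is the preimage of
$\bL^\dag[v_0]:=\cV^{-1}\bL[v_0]$ under any lift
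$\bar\eta^\dag:\cL\to\bL^\dag$ of $\pr$. We prove the theorem for all
data with the properties listed above.

\subsection{Parameters and exponents}\label{S3.2}

\begin{Lem}\label{L3.2}
We have $\bar e\in\cN_r$ and $v^\flat<r$.
\end{Lem}

\begin{proof}
By P1, an integer $j<sv_0$ with $s<p$ satisfies $j<sr$. This gives the
first claim.

For the second we may assume $v^\flat>0$. Since $v^\flat$ does not
depend on $e$, we compute it with $e=\sum_at^{-a}D_{a0}$ and
$L=\cL/\cL^{(v_0)}$. This element is $v$-admissible for every $v>0$, so
$\deg\theta=v^\flat$ by Theorem~\ref{T2.4}. In $L$ we have $D_{an}=0$
for $a\geqslant(p-1)v_0$. So \eqref{E2.2} shows that
$\deg\omega[N]\in\sA[p-1]$. These numbers tend to $v^\flat<v_0$, and P1
gives $v^\flat\leqslant v_0-\delta_0<r$.
\end{proof}

Call a finite set of positive integers {\it separated} if their
prime-to-$p$ parts are pairwise distinct and greater than $v^\flat$.

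\begin{Lem}\label{L3.3}
If $\iota=p^m(q\alpha-b\beta)\in\mathfrak A$ and $\beta\ne0$, then
$q\nmid\iota$. The set $S^*$ is separated.
\end{Lem}

\begin{proof}
By P2 and $1\leqslant\beta\leqslant p-1$,
$$|\iota|/p^m=|q(\alpha-r^*\beta)+r^*\beta|\geqslant(p-1)r^* .$$
Hence $p^m\leqslant b/r^*<q$ and $0<p^m\beta<p^{m+1}\leqslant q$. Since
$\iota\equiv-bp^m\beta\pmod q$, it follows that $q\nmid\iota$, and that
$\iota$ determines $p^m\beta$ and $p^m\alpha$. Moreover
$p^{m+1}\nmid\iota$, so the prime-to-$p$ part of $|\iota|$ is at least
$(p-1)r^*>v^\flat$. Finally, suppose $\iota,\,p^n\iota\in S^*$ with
$n\geqslant1$. The two integers determined by $p^n\iota$ are then
$p^{m+n}\alpha$ and $p^{m+n}\beta$. Both are divisible by $p$, contrary
to the definition of $S^*$.
\end{proof}

\subsection{First order deformations}\label{S3.3}

For $x,V\in\bL_\K$ and $\epsilon\in\bL_\K\cap t^{(p-1)b}\cN_b$ consider
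the relation
\begin{equation}\label{E3.2}
\bar e^{(q)}+U\bigl(\epsilon-t^b(\partial\bar e)^{(q)}\bigr)\equiv
(U\sigma x)\circ(\bar e^{(q)}+UV)\circ(-Ux)\pmod{U^2}.
\end{equation}
Apart from $\epsilon$, the left-hand side is the result of replacing
$t^q$ by $t^q(1-Ut^b)$ in $\bar e^{(q)}$. By \eqref{E1.1}, the relation
is equivalent to
\begin{equation}\label{E3.3}
\lambda_{\bar e^{(q)}}(\epsilon)-t^b\ell(\bar e)^{(q)}=
(\sigma x)^{\bar e^{(q)}}-x+\lambda_{\bar e^{(q)}}(V).
\end{equation}

\begin{Prop}\label{P3.4}
Let $S$ be separated, let $V_\iota\in\bL_k$ for $\iota\in S$, and let
$\bar\cI$ be the smallest ideal of $\bL$ with all
$V_\iota\in\bar\cI_k$. If \eqref{E3.2} has a solution with
$V\equiv\sum_{\iota\in S}t^{-\iota}V_\iota$ modulo $[\bar\cI,\bL]_\K$,
then $\cL^{(v_0)}=\pr^{-1}\bar\cI$.
\end{Prop}

\begin{proof}
Let $L$ be as in Corollary~\ref{C2.5}, for $\cI=\pr^{-1}\bar\cI$. If
$L$ is not a quotient of $\bL$, both conditions there fail. So assume
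that it is. In $L$ the element $V=\sum t^{-\iota}V_\iota$ is central,
and we must show that $V=0$ iff $\deg\theta<v_0$.

Let $E$ be the field generated over $\K$ by the coordinates of $f$
modulo $\z(L)$. Then $u(E)\leqslant v^\flat<r$. The elements
$\theta=-\ell(e)^f$ and $y:=x^{f^{(q)}}$ lie in $L_E$. Conjugate
\eqref{E3.3} by $f^{(q)}$. Since $e^{(q)}\circ f^{(q)}=\sigma f^{(q)}$,
we get
$$\epsilon'+t^b\theta^{(q)}=\sigma y-y+V,\qquad
\epsilon'=\lambda_{e^{(q)}}(\epsilon)^{f^{(q)}}\in L_E .$$
By Lemmas~\ref{L3.2} and \ref{L2.1}, $e^{(q)},f^{(q)}\in\cN_b$. So
$\epsilon'$ lies in $t^{(p-1)b}\cN_b$ and has negative degree. Elements
of negative degree lie in $(\sigma-1)L_E$, because $E$ is complete.
Thus
\begin{equation}\label{E3.4}
t^b\theta^{(q)}\equiv V\pmod{(\sigma-1)L_E}.
\end{equation}

Suppose $\deg\theta<v_0$. Then $u(L)\leqslant v^\flat<r$, and
Proposition~\ref{P2.2} with $w=r$ gives $\deg\theta<r$. So
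$t^b\theta^{(q)}$ has negative degree and $V\in(\sigma-1)L_E$. As $S$
is separated, a non-zero coordinate of $V$ would be congruent modulo
$(\sigma-1)\K$ to some $g\in\K$ whose degree is prime to $p$ and
greater than $v^\flat$. Corollary~\ref{C1.2} excludes this. Hence
$V=0$.

Suppose that some coordinate $\xi$ of $\theta$ has degree
$\geqslant v_0$. Put $g=t^b\xi^q$ and $d=\deg g$. Then
$d\geqslant qv_0-b>r^*$, and therefore $u(E)<r<(1-1/q)d$. We have
$Tg\equiv g(1+z)^b\pmod{z^q}$. So $\deg g_1=d$ and
$\deg g_n\leqslant d$ for $n<q$. For $n\geqslant q$,
Lemma~\ref{L1.1}a) gives $\deg g_n\leqslant d+nu(E)<nd$. By
Corollary~\ref{C1.2}, $g\notin(\sigma-1)E$. Hence $V\ne0$ by
\eqref{E3.4}.
\end{proof}

\subsection{Proof of Theorem \ref{T3.1}}\label{S3.4}

Reduce \eqref{E3.1} modulo $U^2$ and apply $\cV$. Since
$\cV\bar e^{sp}=\bar e^{(q)}$, only the terms $t^{-\iota}\cV l_\iota$
with $q\mid\iota$ survive modulo $t^{(p-1)b}\cN_b$. For them $\beta=0$
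by Lemma~\ref{L3.3}, so $\Omega_U$ multiplies them by
$1+U(\iota/q)t^b$. We obtain \eqref{E3.2} with
$V=\cV B^\dag\bar e^{sp}$.

Put $V_\iota=\cV B^\dag D^\dag_\iota$ for $\iota\in S$, and let
$\bar\cI$ be as in Proposition~\ref{P3.4}. The derivation $B^\dag$
kills the remaining generators. By the Leibniz rule, $\cV B^\dag$ maps
$\bL^\dag$ into $\bar\cI$ and $C_2(\bL^\dag)$ into $[\bar\cI,\bL]$.
Hence $\bar\cI=\bL[v_0]$, and D2 gives
$V\equiv\sum_{\iota\in S}t^{-\iota}V_\iota$ modulo $[\bar\cI,\bL]_\K$.
The set $S\subset S^*$ is separated, so Proposition~\ref{P3.4} applies.
\qed

\subsection{Solving relation \eqref{E3.2} directly}\label{S3.5}

The next statement is not used elsewhere. Together with
Proposition~\ref{P3.4} it describes $\cL^{(v_0)}$ by a deformation
without constructing $\bL^\dag$. The proof is a linear version of
\cite[Lemma 2.11]{Ab4}.

\begin{Prop}\label{P3.5}
If $\bar e\in\bL\otimes k[t^{-1}]$, then \eqref{E3.2} has a solution
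with $\epsilon=0$ and $V=\sum_{\iota\in S^*}t^{-\iota}V_\iota$.
\end{Prop}

\begin{proof}
Let $P_s$ be the closed $k$-span of the terms $t^{-\iota}l$ such that,
for some $s\leqslant j<p$,
$$l\in\bL(j)_k,\qquad\iota=p^m(q\alpha-b)<jb,\qquad\alpha\in\sA[j],
\quad m\geqslant0,\quad p^m\alpha\in\Z .$$
Then $P_p=0$ and $t^b\ell(\bar e)^{(q)}\in P_1$. Also
$[P_s,\bar e^{(q)}]\subset P_{s+1}$, because adding $qa$ to $\iota$
replaces $\alpha$ by $\alpha+ap^{-m}$.

Every element of $P_s$ has the form $\sigma x-x+V$ with
$x,\sigma x,V\in P_s$ and all exponents of $V$ in $S^*$. For a term
with $\iota<0$, take $x=-\sum_{n\geqslant0}\sigma^n(t^{-\iota}l)$. For
a term with $\iota>0$, apply $\sigma^{-1}$ until $m$ is the least
possible for the given $\alpha$; the exponent is then in $S^*$. The
case $\iota=0$ is excluded by Lemma~\ref{L3.3}. For such $x$ and $V$,
the right-hand side of \eqref{E3.3} is $\sigma x-x+V$ modulo $P_{s+1}$.
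So the linear equation \eqref{E3.3} is solved by successive
approximation.
\end{proof}

\section{Explicit generators of $\cL^{(v_0)}$}\label{S4}

\subsection{Choice of $e$ and statement of the result}\label{S4.1}

As in \cite[Sect.\,4.1]{Ab4}, suppose that $e-\sum_at^{-a}D_{a0}$ is a
$k$-linear combination of the elements
$t^{-(a_1+\dots+a_s)}[D_{a_10},\dots,D_{a_s0}]$ with $s\geqslant2$.
Then $e$ is $v$-admissible for all $v>0$. Let $\mathcal J$ be the
augmentation ideal of the enveloping algebra, and define
$\eta(a_1,\dots,a_s)\in k$ by
$$\texp\,e\equiv1+\sum_{1\leqslant s<p}\ \sum_{a_i\in\Z^0(p)}
\eta(a_1,\dots,a_s)\,t^{-(a_1+\dots+a_s)}D_{a_10}\cdots D_{a_s0}
\pmod{\mathcal J^p}.$$
For $\bar a=(a_1,\dots,a_s)$ and $\bar n=(n_1\geqslant\dots\geqslant
n_s)$, cut $\bar a$ into the maximal blocks $\bar a^{(j)}$ on which
$n_i$ has a constant value $m_j$. Put
$\eta(\bar a,\bar n)=\prod_j\sigma^{m_j}\eta(\bar a^{(j)})$ and
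$$\cF^0_{\alpha,-N}=\sum a_1\,\eta(\bar a,\bar n)\,
[D_{a_1n_1},\dots,D_{a_sn_s}].$$
The sum is over $1\leqslant s<p$, $a_i\in\Z^0(p)$ and
$0=n_1\geqslant\dots\geqslant n_s\geqslant-N$ such that
$\sum a_ip^{n_i}=\alpha$.

\begin{Thm}\label{T4.1}
For each $\alpha\geqslant v_0$ choose $N_\alpha\geqslant0$ with
\begin{equation}\label{E4.1}
p^{N_\alpha+1}(\alpha-v^\flat)>(p-2)v^\flat .
\end{equation}
Then $\cL^{(v_0)}$ is the smallest closed ideal $\cI$ such that
$\cF^0_{\alpha,-N_\alpha}\in\cI_k$ for all $\alpha\geqslant v_0$.
\end{Thm}

Taking all $N_\alpha$ equal gives the theorem of \cite{Ab1}, which is
\cite[Theorem 5.1]{Ab4}. With $p-1$ in place of $p-2$ in \eqref{E4.1}
we get \cite[Theorem 5.5]{Ab4}.

\subsection{Coefficients of $\omega[N]$}\label{S4.2}

\begin{Lem}\label{L4.2}
$\omega[N]=\sum_\alpha t^{-\alpha}\cF^0_{\alpha,-N}$.
\end{Lem}

\begin{proof}
We use the classical device behind Dynkin's formula. Let $\Delta$ be
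the derivation $D_{an}\mapsto aD_{an}$ of $\cL_k$, so that
$\partial e=-\Delta e$. Adjoin it to $\cL_k$, with
$[\Delta,l]=\Delta l$, and extend scalars. The enveloping algebra acts
on the result from the right by $x\cdot l=[x,l]$, and $\mathcal J^p$
acts as zero. We have $x^g=x\cdot\texp\,g$ for $x,g\in\cL_{\K_{alg}}$,
and $-\ell(e)=\lambda_e(\Delta e)=\Delta\cdot(\texp\,e-1)$. Therefore
$$\omega[N]=\Delta\cdot(\texp\,e-1)\,\texp(\sigma^{-1}e)\cdots
\texp(\sigma^{-N}e).$$
Expand the product and use
$\Delta\cdot D_{a_1n_1}\cdots D_{a_sn_s}=
a_1[D_{a_1n_1},\dots,D_{a_sn_s}]$.
\end{proof}

\subsection{Proof of Theorem \ref{T4.1}}\label{S4.3}

Let $L$ be as in Corollary~\ref{C2.5}. We claim that in $L$, for all
$N\geqslant0$,
\begin{equation}\label{E4.2}
\deg(\omega[N]-\theta)\leqslant d_N:=v^\flat+(p-2)v^\flat/p^{N+1}.
\end{equation}
Take $w>v^\flat$ and apply Theorem~\ref{T2.4}, Proposition~\ref{P2.3}
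and Lemma~\ref{L2.1} to $L/\z(L)$, with $w$ in place of $v_0$. They
show that, modulo the centre, $\theta$ is congruent to an element
$\theta'$ of degree $<w$, and $-\sigma^{-N}f$ is congruent to an
element $g\in\cN_{w/p^{N+1}}$. Here $\cN$ is formed with the lower
central series of $L$. By \eqref{E2.2},
$$\omega[N]-\theta=\sum_{1\leqslant j\leqslant p-2}
[\theta',g,\dots,g]/j!\,.$$
A commutator $[l,l_1,\dots,l_j]$ with $l_i\in C_{s_i}(L)$ vanishes
unless $\sum s_i\leqslant p-2$. So the sum has degree
$<w+(p-2)w/p^{N+1}$. Letting $w\to v^\flat$ gives \eqref{E4.2}.

Fix $N$ with $d_N<v_0$. By \eqref{E4.2} and Lemma~\ref{L4.2},
$\deg\theta<v_0$ iff $\cF^0_{\alpha,-N}=0$ in $L_k$ for all
$\alpha\geqslant v_0$. Condition \eqref{E4.1} says that
$d_{N_\alpha}<\alpha$. Hence
$\deg(\omega[N]-\omega[N_\alpha])<\alpha$, and
$\cF^0_{\alpha,-N}=\cF^0_{\alpha,-N_\alpha}$ in $L_k$. So
$\deg\theta<v_0$ iff $\cI$ vanishes in $L$, and Corollary~\ref{C2.5}
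completes the proof. \qed

\begin{remark}
The finite list of generators of $\bL[v_0]$ in \cite[Theorem 4.1]{Ab4}
also follows. It uses the $\alpha\in\sA$ such that
$p^m(q\alpha-b)$ is a positive element of $\mathfrak A^0$ for some $m$,
each with an $N$ satisfying $p^{N+1}(\alpha-r)>(p-1)r$. These $\alpha$
are $\geqslant v_0$ by P1, and the inequality implies \eqref{E4.1}
because $v^\flat<r$. For any other $\alpha\geqslant v_0$, take the
least $N\geqslant0$ satisfying the same inequality. Then
$\cF^0_{\alpha,-N}$ vanishes in $\bL_k$, since otherwise
$p^N(q\alpha-b)$ would lie in $\mathfrak A^0$.
\end{remark}

\end{document}
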